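# $\mathbb Z_4$-symmetric perturbations to the XY model in $2+\epsilon$ dimensions from fluctuating vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the eigenvalue $y_4$ of the cubic perturbation to the XY fixed point vanishes as $d=2+\epsilon$ approaches two. Treating vortices as fluctuating $\epsilon$-dimensional surfaces, we find that the flow of their fugacity $z$ contains a term $\epsilon z\ln z$, which is missing from the usual continuation of the Kosterlitz-Thouless equations. This term gives $y_4\simeq-\frac{\epsilon}{2}\ln\frac1\epsilon$, so the anisotropy is irrelevant just above two dimensions and $y_4(d)$ reaches zero with infinite slope. We compute $y_4$, the exponents $\nu^{-1}$, $\omega$ and $\eta$, and the dimensions of all the operators $e^{iq\theta}$ through order $\epsilon$. We also show that the nonuniversal fixed line of the planar model becomes a slow flow towards the isotropic fixed point.

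## I. Introduction

A fourfold crystal field is the standard example of a perturbation that is almost marginal at the XY critical point. Its renormalization group (RG) eigenvalue $y_4$ is negative near $d=4$ [1], where the expansion now reaches seven loops [2]. In $d=3$, Monte Carlo simulations give $y_4=-0.11203(34)$ [3]. In $d=2$ the field is marginal at the Kosterlitz-Thouless (KT) transition and generates a line of fixed points with nonuniversal exponents [4].

Much less is known about how these situations connect. Chlebicki, Sánchez-Villalobos, Jakubczyk and Wschebor [5] followed $y_4(d)$ from $d=3$ towards $d=2$ at second order of the derivative expansion (DE2) of the functional RG. They found a negative, nonmonotonic function that appears to reach zero in a singular way. However, their truncations disagree below $d\approx2.5$, and they have no error estimate for $y_4$ below $d=2.2$. The form of the singularity remained open.

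The analytical approach to $d=2+\epsilon$ is due to Nelson and Fisher [6] and Cardy and Hamber [7]. It adds the canonical dimension of the stiffness to the KT equations and yields $\nu^{-1}\simeq\omega\simeq2\sqrt\epsilon$. It locates the critical stiffness only up to $O(\epsilon)$, which is not enough to fix even the sign of $y_4$. The lack of a derivation or of a higher-order calculation was noted in Ref. [8]. De Cesare and Rychkov [9] remarked that vortices should perhaps be $\epsilon$-dimensional defects, in which case they cannot be treated as local operators.

Here we treat them as such defects and compute the missing order. Let $\gamma$ be Euler's constant and let $E_*>1$ solve $E_*e^{-E_*}=\sqrt{\epsilon/32}$. Our main result is

$$
y_4=-\epsilon\left[E_*-2-2\gamma+O(1/E_*)\right], \tag{1}
$$

or, explicitly,

$$
y_4=-\epsilon\left[\tfrac12\ln\tfrac{32}{\epsilon}+\ln\left(\tfrac12\ln\tfrac{32}{\epsilon}\right)-2-2\gamma+o(1)\right]. \tag{2}
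$$

The method adapts the interface and droplet theories of the Ising model in $1+\epsilon$ dimensions, due to Wallace and Zia [10] and Bruce and Wallace [11]. Surfaces of higher codimension were treated in Ref. [12]. A running vortex tension also appears in vortex-loop theories [13,14], discussed in Sec. IV. Our contribution is to combine the shape fluctuations of a vortex with the Goldstone field and the two-loop KT flow. The result is a systematic RG expansion under the assumptions stated in Sec. II, rather than a mathematical construction of the model in noninteger dimension.

Section II derives the flow equations and their fixed point. Section III gives the exponents, the flow at finite anisotropy and three checks. Section IV compares with earlier $2+\epsilon$ expansions, and Sec. V concludes.

## II. Model and methodology

At distances larger than the vortex core size $a$, the XY model with a fourfold field is described by

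$$
\mathcal S=\int d^dx\left[\frac{K_0}{2}(\nabla\theta)^2+h_4\cos4\theta\right]+\sigma_0\,\mathcal A[\Sigma]. \tag{3}
$$

The phase $\theta$ winds by $2\pi$ around a closed oriented surface $\Sigma$ of dimension $d-2=\epsilon$, area $\mathcal A$ and core tension $\sigma_0$. Curvature and higher-gradient terms are irrelevant by power counting. We denote the area of the unit $p$-sphere by $\Omega_p=2\pi^{(p+1)/2}/\Gamma(\frac{p+1}{2})$.

We use three running couplings at the scale $r=ae^{l}$, normalized in the dilute limit as follows. The dimensionless stiffness is

$$
\kappa=\tfrac12K_0\,\Omega_{1+\epsilon}\,r^\epsilon , \tag{4}
$$

so that the KT point is at $\kappa=2$. The vortex fugacity $z$ is defined by writing the density of vortices with diameter in the shell $dl$ as $2\pi z^2r^{-d}dl$. In the plane this is the usual pair weight $z^2d^2x_+d^2x_-/r^4$. Finally, we set

$$
u=4\pi z,\qquad v^2=(2\pi h_4)^2\,r^{2d}\,\langle e^{4i\theta(r)}e^{-4i\theta(0)}\rangle , \tag{5}
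$$

where the average is over spin waves and $v\ge0$.

We make three assumptions about the continuation in $d$.

1. At fixed running couplings, the flow equations are smooth in $\epsilon$ at $\epsilon=0$, term by term in the fugacity and loop expansions. At $\epsilon=0$ they reduce to those of the planar Coulomb gas, with no further marginal coupling. The coefficients may contain logarithms of $z$.
2. The weight of an isolated vortex is given by the dimensionally regularized loop expansion around a sphere, as for the droplets of Ref. [11].
3. The critical fixed point is conformally invariant.

The first is a weaker form of the hypothesis of Ref. [7], which also requires analyticity in $z^2$. The third is needed only in Sec. IIIB, and Eq. (1) does not depend on it.

### A. Weight of a single vortex

We first compute the flow of $z$ in the dilute limit. A flat vortex has gradient energy $\pi K_0\ln(R/a)$ per unit area within a distance $R$ of its core. A spherical vortex of radius $R=r/2$ therefore has the action

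$$
S_{\rm cl}=\Omega_\epsilon\,t,\qquad t=R^\epsilon\left[\sigma_0+\pi K_0\ln(R/a)+cK_0\right]. \tag{6}
$$

The constant $c$ is finite at $\epsilon=0$, where the sphere becomes a vortex-antivortex pair. Its value will not be needed. The duplication formula gives

$$
\frac{\pi\,2^{-\epsilon}\,\Omega_\epsilon}{\Omega_{1+\epsilon}}=\frac{\Gamma(1+\epsilon/2)^2}{\Gamma(1+\epsilon)}=1+O(\epsilon^2),
$$

and hence

$$
\frac{dS_{\rm cl}}{dl}=\epsilon S_{\rm cl}+2\kappa\,[1+O(\epsilon^2)]. \tag{7}
$$

The logarithm in Eq. (6) is a local effect, so it multiplies the area for any smooth shape. The action of a deformed sphere is thus $t\mathcal A/R^\epsilon$ plus $\kappa$ times a cutoff-independent functional of the shape. The loop expansion is an expansion in $1/t$, and this second functional first affects the fluctuation factor at order $1/t$. Spin waves are Gaussian and decouple from the vortex.

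The sphere has two normal directions. We expand each displacement, in units of $R$, in orthonormal harmonics on the unit $\epsilon$-sphere. An amplitude $f$ of degree $\ell\ge2$ costs $\frac12t\lambda_\ell f^2$. The eigenvalues and multiplicities are

$$
\lambda_\ell=\ell(\ell+\epsilon-1)+O(\epsilon),\qquad n_\ell=\frac{(2\ell+\epsilon-1)\,\Gamma(\ell+\epsilon-1)}{\Gamma(\epsilon)\,\ell!}. \tag{8}
$$

The $O(\epsilon)$ term is $\epsilon(\epsilon-1)$ for radial displacements and zero for the others.

Since $\sum_{\ell\ge0}n_\ell s^\ell=(1+s)(1-s)^{-\epsilon}$, the total number of modes vanishes in dimensional regularization. A common rescaling of the measure has no effect, and we may integrate every mode with $\sqrt{t/2\pi}\,df$. For each direction, the modes with $\ell\ge2$ then give a factor $D^{-1/2}$, where $\ln D=\sum_{\ell\ge2}n_\ell\ln\lambda_\ell$.

At large $\ell$,

$$
n_\ell\ln\lambda_\ell=\frac{4\,\ell^{\epsilon-1}\ln\ell}{\Gamma(\epsilon)}\,[1+O(1/\ell)].
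$$

The corrections form a convergent sum multiplied by $1/\Gamma(\epsilon)=\epsilon+\gamma\epsilon^2+\dots$. Using $-\zeta'(1-\epsilon)=\epsilon^{-2}+O(1)$, we obtain for both directions

$$
\ln D=-\frac{4\zeta'(1-\epsilon)}{\Gamma(\epsilon)}+O(\epsilon)=\frac4\epsilon+4\gamma+O(\epsilon). \tag{9}
$$

The remaining $4+2\epsilon$ modes, with $\ell=0,1$, are the collective coordinates for radius, center and orientation. They contribute a factor $t^{2+\epsilon}$. At $\epsilon=0$ they are the positions of two points, with measure

$$
\left(\frac{t}{2\pi R^2}\right)^2d^2x_+d^2x_-=\left(\frac{2t}{\pi}\right)^2\frac{d^2x_+d^2x_-}{r^4}.
$$

Collecting the factors,

$$
\ln z=-\tfrac12\left(S_{\rm cl}+\ln D\right)+\left(1+\tfrac\epsilon2\right)\ln t+\ln\tfrac2\pi+O(\epsilon)+O(1/t), \tag{10}
$$

where the $O(\epsilon)$ term does not depend on $l$.

The pole in Eq. (9) renormalizes the tension. We define the renormalized dimensionless tension $E>1$ to all orders by

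$$
z=\frac{2E}{\pi}\,e^{-E},\qquad\text{that is,}\qquad u=8Ee^{-E}. \tag{11}
$$

Comparison with Eq. (10) gives $2E=S_{\rm cl}+\ln D+O(\epsilon\ln E)$, up to higher loop orders. We now differentiate Eq. (10), using Eq. (7) and $d\ln t/dl=\epsilon+O(1/t)$, and eliminate $S_{\rm cl}$:

$$
\begin{aligned}
\frac{d\ln z}{dl}&=-\epsilon\left(E-\frac2\epsilon-2\gamma\right)-\kappa+\epsilon+\mathcal R+O(\epsilon^2\ln E)\\
&=2-\kappa-\epsilon\,(E-1-2\gamma)+\mathcal R+O(\epsilon^2\ln E).
\end{aligned} \tag{12}
$$

Here $\mathcal R(\kappa,E;\epsilon)$ collects the higher loop orders, which start at $1/E$.

The remainder $\mathcal R$ carries an extra factor of $\epsilon$. In the plane, an isolated pair has $z^2\propto r^{4-2\kappa}$ for any core energy, so $d\ln z/dl=2-\kappa$ exactly. The explicit terms in Eq. (12) already give this value. Therefore $\mathcal R(\kappa,E;0)=0$, and assumption 1 implies

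$$
\mathcal R=O(\epsilon/E). \tag{13}
$$

One loop thus determines the $O(\epsilon)$ part of the flow up to terms that vanish as $z\to0$.

### B. Flow equations

The other two dilute flows are elementary. Equation (4) gives $d\kappa/dl=\epsilon\kappa$. The correlator in Eq. (5) is proportional to $\exp[16r^{-\epsilon}/(\epsilon K_0\Omega_{1+\epsilon})]$, which gives $d\ln v/dl=d-4/\kappa$.

Terms containing $u^2$ or $v^2$ are needed only at $\epsilon=0$. There the stiffness obeys [4,15]

$$
\frac{d\kappa}{dl}=-\tfrac14\kappa^2u^2+v^2 .
$$

We take this to hold for all $\kappa$ at second order in $u$ and $v$, which fixes the scheme to the order we need. The scheme respects the planar duality $\kappa\to4/\kappa$, $u\leftrightarrow v$ [4]. The planar fugacity equations must therefore have the form

$$
\frac{d\ln u}{dl}=2-\kappa-bu^2+b'v^2,\qquad \frac{d\ln v}{dl}=2-\frac4\kappa-bv^2+b'u^2 .
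$$

The self-dual line $\kappa=2$, $u=v$ is an exact line of fixed points in $d=2$ [4,16]. This forces $b'=b$.

The value of $b$ follows from a known two-loop result [17]. If the KT equations are brought to the form $d\ln u/dl=-x'$, $dx'/dl=-u^2(1+b_0x'+\dots)$, then $b_0=3/2$ universally. Setting $v=0$ and $x'=\kappa-2+bu^2$ in our equations gives $b_0=1+2b$, so $b=1/4$.

Adding the dilute and planar terms, we arrive at

$$
\frac{d\kappa}{dl}=\epsilon\kappa-\tfrac14\kappa^2u^2+v^2, \tag{14a}
$$

$$
\frac{d\ln u}{dl}=2-\kappa-\epsilon\,[E(u)-1-2\gamma]-b\,(u^2-v^2), \tag{14b}
$$

$$
\frac{d\ln v}{dl}=2+\epsilon-\frac4\kappa+b\,(u^2-v^2), \tag{14c}
$$

with $E(u)$ given by Eq. (11).

To state the errors, let $x=\kappa-2$ and $w=u^2+v^2$, and let $\tilde O$ denote an order of magnitude up to powers of $E$. The omitted terms are $\tilde O(w^2,\epsilon w)$ in Eq. (14a) and $\tilde O(xw,w^2,\epsilon w,\epsilon^2)$ in Eqs. (14b) and (14c). Equation (14b) also has the remainder (13).

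### C. Fixed point

At $v=0$, Eq. (14a) gives $u_*^2=4\epsilon/\kappa_*$. Together with Eq. (14b), this yields

$$
u_*^2=2\epsilon+\tilde O(\epsilon^2),\qquad \kappa_*=2-\epsilon\,(E_*-1-2\gamma+2b)+O(\epsilon/E_*). \tag{15}
$$

Equation (11) becomes $8E_*e^{-E_*}=\sqrt{2\epsilon}$, which is the definition of $E_*$ in Sec. I.

As $\epsilon\to0$ we have $E_*\simeq\frac12\ln(1/\epsilon)\to\infty$ and $\epsilon E_*\to0$. The vortices at the fixed point are thus both dilute and stiff, so the fugacity and loop expansions apply together. All the $\tilde O$ terms listed above are $\tilde O(\epsilon^2)$ there.

## III. Results

### A. Leading eigenvalues

The eigenvalue $y_4$ is the right-hand side of Eq. (14c) at the fixed point. Since $2-4/\kappa=x+O(x^2)$,

$$
y_4=\epsilon+x_*+2b\epsilon+\tilde O(\epsilon^2)=-\epsilon\,(E_*-2-2\gamma)+O(\epsilon/E_*). \tag{16}
$$

This is Eq. (1), and the coefficient $b$ has canceled. Iterating $E_*=\frac12\ln(32/\epsilon)+\ln E_*$ gives Eq. (2). In particular, $y_4<0$ for all sufficiently small $\epsilon>0$, and $y_4/\epsilon\to-\infty$.

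For the isotropic eigenvalues we linearize Eqs. (14a) and (14b) in $(\kappa,\ln u)$. Equation (11) gives $dE/d\ln u=-1+O(1/E)$, so the stability matrix is

$$
\mathcal M=\begin{pmatrix}-\epsilon+\tilde O(\epsilon^2)&-4\epsilon+\tilde O(\epsilon^2)\\ -1+\tilde O(\epsilon)&(1-4b)\epsilon+O(\epsilon/E_*)\end{pmatrix}. \tag{17}
$$

With $b=1/4$, its trace is $-\epsilon+O(\epsilon/E_*)$ and its determinant is $-4\epsilon+\tilde O(\epsilon^2)$. The eigenvalues are $\nu^{-1}$ and $-\omega$, so

$$
\nu^{-1}=2\sqrt\epsilon-\frac\epsilon2+O(\epsilon/E_*),\qquad \omega=2\sqrt\epsilon+\frac\epsilon2+O(\epsilon/E_*). \tag{18}
$$

The leading terms are those of Refs. [6,7].

The two leading irrelevant eigenvalues therefore vanish at different rates:

$$
\frac{|y_4|}{\omega}\simeq\nu|y_4|\simeq\frac{\sqrt\epsilon}{4}\ln\frac1\epsilon\to0 .
$$

The anisotropy is the dominant correction to scaling near $d=2$, as it is in $d=3$. The second correlation length of the ordered phase has the exponent $\nu'=\nu(1+|y_4|/2)$ [18]. Hence $\nu'-\nu\to0$ as $d\to2^+$, although both exponents diverge.

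Table I evaluates Eq. (1). Close to $d=2$, $|y_4|$ is seven to ten times smaller than the full DE2 values of Ref. [5], which were quoted without error bars.

| $d$ | $E_*$ | $y_4$, Eq. (1) | $\epsilon/E_*$ | DE2 [5] |
|---|---|---|---|---|
| 2.001 | 7.15 | $-0.0040$ | 0.0001 | |
| 2.01 | 5.79 | $-0.026$ | 0.002 | $-0.25$ |
| 2.03 | 5.12 | $-0.059$ | 0.006 | $-0.4$ |
| 2.1 | 4.36 | $-0.12$ | 0.02 | |

*Table I. The cubic eigenvalue near two dimensions. The fourth column is the nominal size of the first omitted term, whose coefficient we have not computed.*

Taken at face value, Eq. (1) has a minimum $y_4\approx-0.15$ at $d\approx2.2$. The field-expanded scheme of Ref. [5] also places a minimum there, although our expansion is only indicative at such $\epsilon$.

### B. Perturbations of arbitrary charge

By assumption 3, the dimension $\Delta_q$ of $e^{iq\theta}$, for integer $q\ge1$, equals $L$ times the energy gap to the lowest state of charge $q$ on a $(d-1)$-sphere of radius $L$.

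Without vortices, the zero mode of $\theta$ is a rotor with moment of inertia $K_0\Omega_{1+\epsilon}L^{d-1}$. This gives $\Delta_q=q^2/4\kappa$ in any $d$, with $\kappa$ taken at $r=L$.

The vortex correction is already of order $z^2\sim\epsilon$, so it can be evaluated in $d=2$. Finite-size corrections of this type are familiar from the XXZ chain [19]. A pair separated by $(L\tau,L\varphi)$ on the cylinder has the interaction weight $(2\cosh\tau-2\cos\varphi)^{-\kappa}$. In the sector of charge $q$ it also acquires the phase $e^{iq\varphi}$. Thus

$$
\delta\Delta_q=2\pi z^2\,(J_0-J_q),\qquad J_q=\int_{-\infty}^{\infty}\!d\tau\int_0^{2\pi}\!d\varphi\,\frac{\cos q\varphi}{(2\cosh\tau-2\cos\varphi)^{\kappa}} . \tag{19}
$$

In the variable $e^{\tau+i\varphi}$ this is a complex beta integral. Its analytic continuation from $0<\kappa<1$ is

$$
J_q=\pi\,\frac{\Gamma(1-\kappa)}{\Gamma(\kappa)}\left[\frac{\Gamma\!\left(\frac{q+\kappa}{2}\right)}{\Gamma\!\left(1+\frac{q-\kappa}{2}\right)}\right]^2 . \tag{20}
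$$

At $\kappa=2+x$ we have $\Gamma(1-\kappa)/\Gamma(\kappa)=1/x+2\gamma-2+O(x)$ and $J_0=O(x)$. Therefore

$$
J_0-J_q=-\frac{\pi q^2}{4x}-\frac{\pi q^2}{2}(H_q-1)+O(x),\qquad H_q\equiv\psi\!\left(\frac q2\right)+\gamma+\frac1q, \tag{21}
$$

where $\psi$ is the digamma function. In particular, $H_1=1-2\ln2$ and $H_4=5/4$.

The pole comes from small pairs. With the cutoff restored, it is replaced by $\frac{\pi q^2}{2}\int_{a/L}^1\rho^{3-2\kappa}d\rho$ and contributes $\pi^2q^2\int z^2dl$ to $\Delta_q$. By Eq. (14a), this is exactly the screening of $q^2/4\kappa$ between the scales $a$ and $L$. In terms of the running couplings,

$$
\Delta_q=\frac{q^2}{4\kappa_*}-\frac{q^2u_*^2}{16}\,(H_q-1)+\tilde O(\epsilon^2). \tag{22}
$$

Inserting Eq. (15) with $b=1/4$, we obtain at fixed $q$

$$
\Delta_q=\frac{q^2}{8}\left[1+\epsilon\left(\frac{E_*}{2}+\frac34-\gamma-H_q\right)\right]+O(\epsilon/E_*). \tag{23}
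$$

This gives the eigenvalue $y_q=d-\Delta_q$ of every $\mathbb Z_q$ anisotropy. For $q=1$, the relation $\eta=2\Delta_1-\epsilon$ gives

$$
\eta=\frac14+\frac\epsilon8\left(E_*-\frac{17}{2}-2\gamma+4\ln2\right)+O(\epsilon/E_*). \tag{24}
$$

Eliminating $\kappa_*$ from Eq. (22) removes the slowly decaying remainder:

$$
\Delta_q-q^2\Delta_1=-\frac{\epsilon q^2}{8}\,(H_q-H_1)+\tilde O(\epsilon^2). \tag{25}
$$

For $q=4$ this reads

$$
y_4=2-8\eta-\left(\frac{13}{2}-4\ln2\right)\epsilon+\tilde O(\epsilon^2). \tag{26}
$$

Equations (25) and (26) do not use the determinant of Sec. IIA. They also show how sensitive $y_4$ is to truncation errors near $d=2$. The DE2 gives $\eta\approx0.27$ instead of $1/4$ in that limit [8], and an error of this size corresponds to a shift of $-0.16$ in $y_4$.

### C. Finite anisotropy

We now keep $u$ and $v$ small but allow $v\gg\sqrt\epsilon$. With $\delta=u^2-v^2$, Eqs. (14) give at leading order

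$$
\frac{dx}{dl}=2\epsilon-\delta,\qquad\frac{d\delta}{dl}=-2wx+O(\epsilon Ew). \tag{27}
$$

These two variables evolve at the rates $\pm\sqrt{2w}$. On the critical surface the growing mode is absent, and the flow relaxes to a curve on which $\delta\simeq2\epsilon$ and $x=O(\epsilon E)$.

The much slower motion along this curve follows from the sum of Eqs. (14b) and (14c). To all orders, the planar part of this sum vanishes on the fixed line $x=\delta=0$. It is also even under duality, which reverses $x$ and $\delta$ at linear order. It is therefore quadratic in $(x,\delta)$ and negligible on the curve. What remains is

$$
\frac{d\ln(uv)}{dl}=-\epsilon\left[E(u)-2-2\gamma+O(1/E)\right],\qquad u^2\simeq v^2+2\epsilon . \tag{28}
$$

The right-hand side is strictly negative for small $u$. Hence no fixed point with $uv\neq0$ survives near the KT point, and the critical flow ends at the XY fixed point.

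For $v\ll\sqrt\epsilon$, Eq. (28) reduces to Eq. (1). For $\sqrt\epsilon\ll v\ll1$ it gives $\ln v(l)\simeq e^{\epsilon l/2}\ln v(0)$ with logarithmic accuracy. Along the way, the effective thermal eigenvalue is

$$
\nu_{\rm eff}^{-1}\simeq\sqrt{2w}\simeq2\sqrt{\epsilon+v^2}. \tag{29}
$$

This interpolates between the nonuniversal planar law $\nu^{-1}\propto|h_4|$ [4] and Eq. (18).

### D. Error estimates and checks

Two expansions are involved. The expansion in $\epsilon$ and the fugacities leaves errors $\tilde O(\epsilon^2)$ in $y_4$ and $\Delta_q$, and $\tilde O(\epsilon^{3/2})$ in $\nu^{-1}$ and $\omega$. The loop expansion for the vortex shape leaves the larger error $O(\epsilon/E_*)$, from which Eqs. (25) and (26) are free. Three comparisons test separate parts of the calculation.

*Two derivations of $y_4$.* Equation (14c) gives $y_4=d-4/\kappa_*+bu_*^2$ from duality and the planar fixed line. Equation (22) uses neither, and gives $y_4=d-4/\kappa_*+(H_4-1)u_*^2$. Agreement requires $b=H_4-1=1/4$. This is the value implied by the universal two-loop coefficient of Ref. [17].

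*Large charge.* For large $q$ we have $H_q=\ln(q/2)+\gamma+O(q^{-2})$, so Eq. (23) behaves as $q^2(1-\epsilon\ln q)$. This is the first-order expansion of the law $\Delta_q\propto q^{d/(d-1)}$ [20]. It confirms $u_*^2=2\epsilon$ and the normalization of Eq. (19).

*The Ising model in $d=1+\epsilon$.* The steps of Sec. IIA also apply to a droplet, which has one normal direction and no Goldstone field. Its weight in $d=1$ is $z^2dx_+dx_-/r^2$. We now have $z^2=(2E/\pi)e^{-2E}$ and $2E\simeq S_{\rm cl}+\frac12\ln D$, and Eq. (12) becomes

$$
\frac{d\ln z}{dl}=1-\epsilon\left(E-\gamma-\tfrac12\right)+O(\epsilon/E,\ \epsilon^2\ln E).
$$

The fixed point is at $E_*=1/\epsilon+\gamma+\frac12+o(1)$, and linearization gives $\nu^{-1}\simeq\epsilon/[1-1/(2E_*)]$. Droplets in a shell $dl$ reverse a fraction $z^2dl$ of the spins, so the spin dimension is $2z_*^2$. Therefore

$$
\nu^{-1}=\epsilon+\frac{\epsilon^2}{2}+\dots,\qquad d-2+\eta\simeq\frac{8}{\pi\epsilon}\,e^{-1-2\gamma-2/\epsilon}. \tag{30}
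$$

These are the results of Refs. [10,11], including the two-loop term of $\nu^{-1}$ and the numerical prefactor of the exponential. This tests the determinant (9), the collective-coordinate measure and the argument for Eq. (13).

## IV. Point-like vs extended vortices

The equations of Refs. [6,7] keep the term $\epsilon\kappa$ in Eq. (14a) but use the planar equation $d\ln u/dl=2-\kappa$. Taken literally, they give $\kappa_*=2$, and the spin-wave formula then gives $y_4=d-4/\kappa_*=+\epsilon$. The anisotropy would be relevant. Corrections analytic in $\epsilon$ and $u^2$ can change this coefficient, but they cannot produce a logarithm.

The nonanalytic term $-\epsilon E\simeq\epsilon\ln u$ in Eq. (14b) expresses the fact that the core energy grows with the area $R^\epsilon$ of the vortex. The need for it is already visible in the ordered phase. There the point-like equations give $-\ln z\propto R^\epsilon$ for a large vortex, whereas the classical action (6) requires $-\ln z\propto R^\epsilon\ln R$. Equation (14b) reproduces the latter.

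The leading law $y_4\simeq-\frac\epsilon2\ln\frac1\epsilon$ uses only this term and $u_*^2\propto\epsilon$. The detailed form of the fluctuation factor matters only for the double logarithm and the constant in Eq. (2).

Vortex-loop theories [13,14] do include the growth of the core energy with size. Reference [14] continues such a theory to $2+\epsilon$ dimensions and finds a critical stiffness of order $\epsilon$, with $\nu^{-1}\approx1.02\,\epsilon$. That fixed point does not approach the KT point. In our treatment, the pole of the shape determinant (9) supplies the entropy term $+2$ in Eq. (12), which keeps the fixed point near $\kappa=2$. Both the tension and this entropy are needed to obtain Eq. (1).

## V. Summary and outlook

We have computed the cubic eigenvalue of the XY model through order $\epsilon=d-2$, including its logarithmic terms. It is negative and vanishes as $-\frac\epsilon2\ln\frac1\epsilon$, which gives the singular behavior suggested in Ref. [5] a definite form. The same flow equations yield $\nu^{-1}$, $\omega$, $\eta$ and all $\mathbb Z_q$ eigenvalues to this order. They also describe how the planar line of fixed points disappears above two dimensions.

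The results are asymptotic and do not improve the numerical value of $y_4$ in $d=3$ [3]. They rest on the assumptions of Sec. II, which we have tested but not proved. In particular, the loop expansion omits configurations far from a sphere, as it does in the Ising droplet theory (see Ref. [21] for a discussion of that case).

Two extensions are natural. A two-loop calculation for a single vortex would give the $\epsilon/E_*$ term and sharpen Table I. Equation (26), which contains no logarithm at order $\epsilon$, provides a direct test for higher orders of the derivative expansion and for bootstrap studies in noninteger dimension.
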